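\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{{\mathbb F}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\N}{\mathrm{N}}

\title{{\rm On additive MDS codes with Desarguesian projections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an $\F_q$-linear $(n,q^{kh},n-k+1)_{q^h}$ MDS code. We prove that three linear projections force $C$ to be linear over $\F_{q^h}$, up to equivalence, for every $n$ if $k\geqslant4$, and for $n\geqslant\max\{q^{h-1},2q-1\}+3$ if $k=3$. For $k=3$ and $q$ large compared with $h$, we prove that the longest non-linear code with at least $4h+1$ linear projections has length exactly $q^e+2$ for $q$ odd and $q^e+3$ for $q$ even, where $e$ is the largest proper divisor of $h$. If every projection is linear then $n>4^h+2h+1$ forces linearity for all $q$, and this bound must be exponential in $h$. Our results imply that a pseudo-oval with three Desarguesian projections is elementary.
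\end{abstract}

\section{Introduction}

A code of length $n$ and size $Q^k$ over an alphabet of size $Q$ has minimum distance at most $n-k+1$, and is called {\em MDS} if equality holds. The MDS conjecture predicts that, apart from trivial cases and a few exceptions, such a code is no longer than a Reed--Solomon code. For additive codes one can try to reduce the conjecture to the linear case, by showing that long codes are linear.

Throughout, $h\geqslant2$, $k\geqslant3$ and $C$ is an $\F_q$-linear $(n,q^{kh},n-k+1)_{q^h}$ MDS code. We call $C$ {\em linear} if it becomes linear over $\F_{q^h}$ after applying an $\F_q$-linear bijection in each coordinate. The {\em projection} of $C$ from a coordinate consists of the codewords vanishing there, with that coordinate deleted. Non-linear codes can have length of order $q^h$, see Pavese and Santonastaso \cite{PS}, so it is natural to ask what follows if some projections are linear. We write $e$ for the largest proper divisor of $h$, and $m(r)$ for the size of the largest arc of $\PG(2,r)$. Thus $m(r)=r+1$ for $r$ odd and $m(r)=r+2$ for $r$ even.

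The main theorem of Ball, Gamboa and Lavrauw \cite{BGL} states that $C$ is linear if $h=2$, $n\geqslant q+k$ and $k+1$ projections are linear. They propose extending it to $h\geqslant3$. The closest later work is that of Adriaensen and Ball \cite{AB}. For $k\geqslant4$ they prove that two linear projections suffice if $n>q^e+k$. For $k=3$ they prove that three suffice if $h=2$ and $n\geqslant2q+3$, or if $h=3$ and $n\geqslant q^2+3$ (one more if $q=2$). Their theorem for $k=3$ does not cover $h\geqslant4$.

More is known for very long codes with $k=3$. If $q$ is odd, one linear projection suffices for pseudo-ovals, that is, for $n=q^h+1$ \cite{CTW}, and more generally when $n$ exceeds the size of the second largest complete arc of $\PG(2,q^h)$ \cite{PV}. If $q>2$ is even and $h$ is prime, Rottey and Van de Voorde \cite{RV} proved that a pseudo-oval is linear if all its projections are. Thas \cite{Thas}, and then Metsch and Van de Voorde (see \cite{HT}), lowered the number of projections needed for a pseudo-hyperoval, to $q^h-q+3$. The cases $q=2$ and $h$ composite are left open in \cite{Thas}.

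Here we treat all $q$ and $h$. Three linear projections suffice for $k\geqslant4$ with no hypothesis on the length (Theorem~\ref{kfour}), and for $k=3$ if $n\geqslant\max\{q^{h-1},2q-1\}+3$ (Theorem~\ref{kthree}). With more projections we reach the optimal length for $k=3$. If $4h+1$ projections are linear and $n>2^{2h+1}$, then $n\geqslant m(q^e)+2$ forces linearity (Theorem~\ref{optimal}), whereas $n=m(q^e)+1$ does not (Theorem~\ref{example}). If all projections are linear then a length independent of $q$ suffices (Theorem~\ref{all}). Our examples also show that the bound $q+k$ of \cite{BGL} must be raised by one when $k=3$ and $q\geqslant4$ is even.

\section{Additive MDS codes and the algebra of an arc}

All dimensions are vector space dimensions. An {\em arc} is a set $\X$ of $n\geqslant k+1$ subspaces of dimension $h$ in a space $V$ of dimension $kh$ over $\F_q$, any $k$ of which span $V$. We use the following dictionary from \cite{BGL,AB}. The code $C$ corresponds to an arc $\X$. Its projections correspond to the arcs $\X/P$, for $P\in\X$, formed by the images of the other elements in $V/P$. The code is linear if and only if $\X$ lies in a Desarguesian spread, and we then call $\X$ {\em linear}. Equivalently, the algebra $\End(\X)$ of linear maps sending each element of $\X$ into itself contains an extension of $\F_q$ of degree $h$. We call $P$ {\em good} if $\X/P$ is linear.

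A {\em frame} is a sequence $E_1,\ldots,E_{k+1}$ of distinct elements of $\X$. It identifies $V$ with $W^k$, where $\dim W=h$, in such a way that $E_1,\ldots,E_k$ are the summands and
$$
E_i=\{(w,X_{i2}w,\ldots,X_{ik}w)\ |\ w\in W\}\qquad(i>k),
$$
with $X_{k+1,j}=1$. Let $\A\subseteq\End(W)$ be the $\F_q$-algebra generated by the $X_{ij}$. We call it the {\em algebra of the arc}, also when $k=2$. Then $\End(\X)$ is the centraliser of $\A$, acting diagonally on $W^k$. The next lemma restates a criterion of \cite{AB}.

\begin{lemma}\label{field}
The arc $\X$ is linear if and only if $\A$ is a field.
\end{lemma}

\begin{proof}
A subfield of $\End(W)$ of degree $h$ over $\F_q$ is its own centraliser, and every field between $\F_q$ and $\End(W)$ lies in such a subfield.
\end{proof}

We will need three observations. Firstly, if $\A$ is commutative and semisimple then it is the centre of its centraliser, so its diagonal action on $V$ does not depend on the frame. Secondly, if $Z\subseteq\End(\X)$ is an extension field of $\F_q$, then $\X$ is an arc over $Z$ with algebra $Z\A$. If it is linear over $Z$ then it is linear. Thirdly, the subspaces $V'$ meeting every element of $\X$ in dimension $(\dim V')/k$ are exactly the spaces $(W')^k$, with $W'$ invariant under $\A$. These give arcs in $V'$ and $V/V'$, whose algebras are quotients of $\A$. The image of $V'$ in $V/P$ has the same property for $\X/P$, so a good element remains good in these arcs.

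For $k=3$ we write
$$
E(A,B)=\{(w,Aw,Bw)\ |\ w\in W\},\qquad E_i=E(A_i,B_i),\qquad D_i=B_iA_i^{-1},
$$
for $4\leqslant i\leqslant n$. The $A_i$ are distinct and invertible, and so are the $B_i$ and the $D_i$. Interchanging $E_1$ and $E_4$ replaces $(A_i,B_i)$ by $(1-A_i,1-B_i)$ for $i\geqslant5$. Let $K$, $L$ and $M$ be the algebras generated by the $A_i$, the $B_i$ and the $D_i$ respectively. They are the algebras of the projections from $E_3$, $E_2$ and $E_1$, and any two of them generate $\A$.

If the algebra of $\X/P$ is commutative and semisimple, we call $P$ {\em nearly good} and write $K_P$ for this algebra acting on $V/P$. Two such algebras $K_P$ and $K_{P'}$ are compared by their actions on $V/(P+P')$. For the three pairs among $E_1,E_2,E_3$, these actions are those of the corresponding pairs among $M,L,K$ on $W$.

The {\em subplane} of a frame is the set of subspaces $\{(p_1w,p_2w,p_3w)\ |\ w\in W\}$, where $(p_1:p_2:p_3)\in\PG(2,q)$. It is also the subplane of any other frame that it contains. It contains at most $m(q)$ elements of $\X$.

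\section{Three projections onto Desarguesian spreads}

\begin{theorem}\label{kfour}
If $k\geqslant4$ then an arc with three good elements is linear.
\end{theorem}

\begin{proof}
Choose a frame in which $E_2,E_3,E_4$ are good, and let $F_j$ be the algebra generated by the $X_{ij}$, $i>k$. Projection from $E_l$, for $l\in\{2,3,4\}$, deletes the $l$-th coordinate. By Lemma~\ref{field}, the $F_j$ with $j\neq l$ generate a field. Hence any two of $F_2,\ldots,F_k$ lie in a common field.

For each prime $\ell$, take the largest subfield of each $F_j$ whose degree over $\F_q$ is a power of $\ell$. Any two of these lie in a common finite field, so they are nested, and one of them contains all the others. Thus $\A$ is generated by commuting fields of pairwise coprime degrees. Their tensor product is a field, and so $\A$ is a field.
\end{proof}

For the rest of this section and the next, $k=3$.

\begin{lemma}\label{spans}
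Suppose that $\X$ is not linear, that $E_1,E_2,E_3$ are good, and that the $B_i$ and the $D_i$ both span spaces of dimension $h$ over $\F_q$. Let $Z=L\cap M$ and $r=\dim_ZW$. Then $r\geqslant2$ and the $A_i$ lie in a union of $r$ one-dimensional $Z$-subspaces. In particular, $n\leqslant2q^{h/2}+1$.
\end{lemma}

\begin{proof}
The fields $L$ and $M$ have degree $h$ and are spanned by the $B_i$ and the $D_i$. So $W$ is an irreducible $\A$-module with centraliser $Z$. By Wedderburn's theorem $\A=\End_Z(W)$, and $r\geqslant2$ since $\A$ is not a field.

Since $B_iK=D_iK$ for every $i$, the spans of products $LK$ and $MK$ are equal. This subspace of $\A$ contains $1$ and is closed under left multiplication by $L$ and by $M$, so it equals $\A$. The algebra $ZK$ is commutative and semisimple, so its dimension over $Z$ is at most $r$. The multiplication map
$$
M\otimes_ZZK\longrightarrow\A
$$
is onto a space of dimension $r^2$, and is therefore bijective.

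Choose a set $I$ of $r$ indices such that the $D_i$, $i\in I$, are a $Z$-basis of $M$. The tensors $D_i\otimes A_i$, $i\in I$, are independent and map into $L$, so they span the preimage of $L$. Hence, for each $j$, we can write
$$
D_j\otimes A_j=\sum_{i\in I}\lambda_iD_i\otimes A_i,\qquad \lambda_i\in Z.
$$
Comparing the coefficients of a $D_i$ with $\lambda_i\neq0$ gives $A_j\in ZA_i$. Finally, by Bernoulli's inequality,
$$
n-3\leqslant r(|Z|-1)\leqslant2|Z|^{r/2}-2=2q^{h/2}-2.\qedhere
$$
\end{proof}

\begin{theorem}\label{kthree}
If $k=3$ and $n\geqslant\max\{q^{h-1},2q-1\}+3$ then an arc with three good elements is linear.
\end{theorem}

\begin{proof}
Take $E_1,E_2,E_3$ to be good. There are at least $q^{h-1}$ distinct non-zero $B_i$, so they span a space of dimension $h$, and so do the $D_i$. If the arc is not linear then Lemma~\ref{spans} gives $n-3\leqslant2q^{h/2}-2$. This is less than $2q-1$ for $h=2$, and less than $q^{h-1}$ for $h\geqslant3$.
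\end{proof}

For $h=2$, a fourth good element already gives the optimal length.

\begin{theorem}\label{htwo}
If $k=3$, $h=2$ and $n\geqslant m(q)+2$ then an arc with four good elements is linear.
\end{theorem}

\begin{proof}
Suppose not, and take a frame of good elements. Since $n-3\geqslant q$, Lemma~\ref{spans} applies with $Z=\F_q$. As $A_4=1$, any two non-scalar $A_i,A_j$ are proportional. Interchanging $E_1$ and $E_4$ shows that $1-A_i$ and $1-A_j$ are proportional too, so $A_i=A_j$. Thus at most one $A_i$ is not scalar. If $A_i$ is scalar then $B_i\in L\cap M=\F_q$. So all but at most one element lie in the subplane, and $n\leqslant m(q)+1$.
\end{proof}

\section{Many projections onto Desarguesian spreads}

Let $\Omega$ be the algebraic closure of $\F_q$, and let a bar denote extension of scalars to $\Omega$. By the eigenspaces of a commutative semisimple algebra we mean its common eigenspaces over $\Omega$. We call two nearly good elements $P,P'$ {\em independent} if no non-zero proper subspace of $\overline{V/(P+P')}$ is both a sum of eigenspaces of $K_P$ and a sum of eigenspaces of $K_{P'}$.

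\begin{lemma}\label{indep}
Good elements $P,P'$ with $K_P\cap K_{P'}=\F_q$ are independent.
\end{lemma}

\begin{proof}
The subspaces which are sums of eigenspaces of both fields are closed under intersection and under the Frobenius map. Let $U$ be a minimal non-zero one. Its distinct conjugates meet trivially in pairs. The Frobenius map is transitive on the eigenspaces of either field, so these conjugates partition both sets of eigenspaces. The projection onto $U$ along its other conjugates therefore lies in $\overline{K_P}\cap\overline{K_{P'}}=\Omega$. Hence $U$ is the whole space.
\end{proof}

The following lemma is the main step. We will use B\'ezout's theorem in the form that a subset of $\Omega^d$ defined by equations of degree at most two has at most $2^d$ isolated points. This follows from \cite[Example 12.3.1]{Fulton}, applied to $d$ general linear combinations of the equations.

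\begin{lemma}\label{rigid}
Let $\cS\subseteq\X$ be a set of $2h+1$ pairwise independent, nearly good elements. If $n>4^h+2h+1$ then $\cS$ lies in a subplane, and this subplane contains all but at most $4^h$ elements of $\X$.
\end{lemma}

\begin{proof}
For $P\in\cS$, the eigenspaces of $K_P$ give a decomposition
$$
\overline{V/P}=\bigoplus_sU_s\otimes\Omega^2
$$
with at most $h$ summands. The image of $E\in\X\setminus\{P\}$ is $\bigoplus_sU_s\otimes x_{P,s}(E)$, for some points $x_{P,s}(E)\in\PG(1,\Omega)$. For fixed $P$ and $s$ these points are distinct. Changing the frame of $\X/P$ changes them by a projectivity.

Fix a frame in $\cS$. Let $\mathcal V$ be the set of $(A,B)\in\overline K\times\overline L$ such that, for every $P\in\cS$, the image of $E(A,B)$ in $\overline{V/P}$ is contained in a subspace of the form $\bigoplus_sU_s\otimes x_s$. The map $w\mapsto(w,Aw,Bw)$, followed by projection to $U_s\otimes\Omega^2$, is a pair of maps $\overline W\to U_s$ whose entries are affine functions of $(A,B)$. The condition says that these two maps are linearly dependent. So $\mathcal V$ is defined by equations of degree at most two, and has at most $4^h$ isolated points.

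Every element of $\X\setminus\cS$ gives a point of $\mathcal V$. We claim that an element $E^0\in\X\setminus\cS$ which is not isolated lies in the subplane of every frame in $\cS$. This will prove the lemma. Indeed, such an $E^0$ exists, and the claim shows that the subplane of $E_1,E_2,E_3,E^0$ contains $\cS$ and every other element which is not isolated.

Take an irreducible curve in $\mathcal V$ through $E^0$, with function field $\Lambda$, and let $E$ be the subspace over $\Lambda$ given by its generic point. Like $E^0$, it spans the whole space together with any two elements of $\cS$. So the points $x_{P,s}(E)\in\PG(1,\Lambda)$ are defined, and differ from $x_{P,s}(P')$ for all $P'\in\cS\setminus\{P\}$.

Let $\nu$ be the valuation of a place of $\Lambda/\Omega$. Represent $x_{P,s}(E)$ by a vector whose coordinates have minimum valuation $0$, represent $x_{P,s}(P')$ by a constant vector, and put
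$$
d_{P,s}(P')=\nu\big(\det(x_{P,s}(E),x_{P,s}(P'))\big)\geqslant0.
$$
For fixed $P$ and $s$, this is positive for at most one $P'$. Draw an arrow from $P$ to $P'$ if $d_{P,s}(P')$ depends on $s$. At most $h$ arrows leave each element of $\cS$. We will show that there are no arrows.

Take any frame $E_1,\ldots,E_4$ in $\cS$, and write $E=E(A,B)$ and $D=BA^{-1}$. Then $A$, $B$ and $D$ act as scalars on the eigenspaces of $K$, $L$ and $M$ respectively. The eigenvalues $a_s$ of $A$ satisfy
$$
\nu(a_s)=d_{E_3,s}(E_1)-d_{E_3,s}(E_2),
$$
and for each $s$ at most one term on the right is non-zero. So the $\nu(a_s)$ are all equal if and only if there is no arrow from $E_3$ to $E_1$ or $E_2$. The same holds for $B$ with arrows from $E_2$ to $E_1,E_3$, and for $D$ with arrows from $E_1$ to $E_2,E_3$.

Suppose that there is no arrow from $E_1$ to $E_2$ or $E_3$, and expand all matrices in a uniformiser at $\nu$. The leading coefficient of $D$ is invertible. Since $B^{-1}=A^{-1}D^{-1}$, the leading coefficients of $A^{-1}$ and $B^{-1}$ have the same image. For $A^{-1}$, this image is the sum of the eigenspaces of $K$ on which $\nu(a_s)$ is largest. For $B^{-1}$, it is the analogous sum of eigenspaces of $L$. As $E_2$ and $E_3$ are independent, the image is $\overline W$. Thus there is no arrow among $E_1,E_2,E_3$.

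We have shown that if a triple in $\cS$ contains an arrow, then each of its members sends an arrow within the triple. Suppose that $P\to P'$. For each of the other $2h-1$ elements $P''$, we have $P'\to P$ or $P'\to P''$. Since $2h-1>h$, it follows that $P'\to P$. So the arrows form an undirected graph of maximum degree at most $h$. Every $P''$ is adjacent to $P$ or $P'$, which gives $2h-1\leqslant2(h-1)$. This is absurd, so there are no arrows.

As $\nu$ was arbitrary, the functions $a_s/a_{s'}$ have no zeros or poles, and so are constant. Writing $E^0=E(A^0,B^0)$, we get $A\in\Lambda A^0$. Interchanging $E_1$ and $E_4$ gives $1-A\in\Lambda(1-A^0)$. Hence $A=A^0$ unless $A^0$ is scalar, and likewise $B=B^0$ unless $B^0$ is scalar. Since $E$ is not constant, one of $A^0,B^0$ is scalar. The other then lies in $K\cap M$ or $L\cap M$, so it has only one eigenspace, by independence. Thus both are scalar, which proves the claim.
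\end{proof}

When $h$ is prime, we can reduce the $4^h$ exceptions to one.

\begin{lemma}\label{one}
Let $h$ be prime. Suppose that a subplane $\Pi$ contains $4h+1$ good elements $P$, whose fields $K_P$ have degree $h$ and meet pairwise in $\F_q$. Then at most one element of $\X$ lies outside $\Pi$.
\end{lemma}

\begin{proof}
Suppose that $E$ and $E'$ lie outside $\Pi$. We choose all frames among the given good elements. In $\X/P$, the elements $E,E'$ are the graphs of distinct $X,X'\in K_P$. Neither is scalar, because if $A_i$ is scalar then $B_i\in L\cap M=\F_q$. So each generates $K_P$. If they have a common eigenvalue then $X'=X^{q^t}$ for a unique $t\in\{1,\ldots,h-1\}$. Otherwise put $t=0$. The number $t$ depends only on $P$, since a change of frame acts through $\mathrm{PGL}(2,q)$. Choose $E_2$ and $E_3$ with the same $t$, and write $E=E(A,B)$ and $E'=E(A',B')$.

No left or right eigenvector of $K$ is an eigenvector of $B$ or $B'$. Otherwise its conjugates would be a common eigenbasis of $K$ and $L$, and we would have $K=L$.

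The other $4h-1$ good elements are of the form $E(\lambda,\mu)$, with distinct values of $\lambda\in\F_q$. Put $\alpha=A-\lambda$ and $\beta=B-\mu$, and define $\alpha',\beta'$ similarly. Projecting from $E(\lambda,\mu)$ shows that $\beta\alpha^{-1}$ and $\beta'\alpha'^{-1}$ commute. As $\alpha$ and $\alpha'$ commute, this says that
\begin{equation}\label{comm}
\beta\alpha^{-1}\beta'\alpha=\beta'\alpha'^{-1}\beta\alpha'.
\end{equation}
Let $T=B'A-AB'$ and $T'=BA'-A'B$. Subtracting $\beta\beta'=\beta'\beta$, we see that (\ref{comm}) is equivalent to $f(\lambda)=\mu g(\lambda)$, where
\begin{align*}
f(\lambda)&=B(A-\lambda)^{-1}T-B'(A'-\lambda)^{-1}T',\\
g(\lambda)&=(A-\lambda)^{-1}T-(A'-\lambda)^{-1}T'.
\end{align*}
Over the denominator $\det\alpha\det\alpha'$, the entries of $f$ and $g$ have numerators of degree at most $2h-1$. Regard these numerators as two vectors. Their $2\times2$ minors have degree at most $4h-2$ and vanish at $4h-1$ points, so they vanish identically.

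Let $\pi_s$, $s\in{\mathbb Z}/h{\mathbb Z}$, be the projections onto the eigenspaces of $K$, indexed so that $A\pi_s=a^{q^s}\pi_s$. They are conjugate and have rank one. Since $T\neq0$ is defined over $\F_q$, we have $\pi_0T\neq0$. Let $\pi'$ be the eigenprojection of $A'$ for the eigenvalue $a$, with $\pi'=0$ if $a$ is not an eigenvalue. Then $\pi'\neq\pi_0$, since $A-A'$ is invertible. So $g$ has a simple pole at $a$, with non-zero residue $\pi'T'-\pi_0T$.

It follows that $f=\mu(\lambda)g$ for a rational function $\mu(\lambda)$ regular at $a$, and that (\ref{comm}) holds identically with $\mu=\mu(\lambda)$. Put $b=\mu(a)$. Taking residues gives
\begin{equation}\label{res}
(B-b)\pi_0T=(B'-b)\pi'T'.
\end{equation}
The left-hand side is non-zero, so $\pi'\neq0$. Hence $t\neq0$, $\pi'=\pi_{-t}$ and $B'=B^{q^t}$.

Suppose that $b$ is an eigenvalue of $B$. Index an eigenbasis of $L$ so that the $u$-th vector has $B$-eigenvalue $b^{q^u}$, and let $S$ be the support, in this basis, of a vector spanning the image of $\pi_0$. The image of $\pi_{-t}$ has support $S-t$. The images of the two sides of (\ref{res}) therefore have supports $S\setminus\{0\}$ and $(S\setminus\{0\})-t$. As $h$ is prime, these are equal only if $S=\{0\}$. Then an eigenvector of $K$ is an eigenvector of $B$, a contradiction.

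So $\beta$ and $\beta'$ are invertible at $\lambda=a$. Multiplying (\ref{comm}) on the left by $(\beta\beta')^{-1}$ and inverting gives
$$
\alpha^{-1}\beta'^{-1}\alpha\beta'=\alpha'^{-1}\beta^{-1}\alpha'\beta.
$$
After left multiplication by $\pi_0$, the right-hand side is regular at $a$. Hence $\pi_0(B'-b)^{-1}(A-a)=0$, and so $\pi_0(B'-b)^{-1}$ is a multiple of $\pi_0$. Then a left eigenvector of $K$ is a left eigenvector of $B'$, again a contradiction.
\end{proof}

We can now prove the bound on the length which, by Theorem~\ref{example}, is best possible.

\begin{theorem}\label{optimal}
If $k=3$, $n>2^{2h+1}$ and $n\geqslant m(q^e)+2$ then an arc with $4h+1$ good elements is linear.
\end{theorem}

\begin{proof}
Suppose not. For good $P$, the field $K_P$ has at least $n-3\geqslant q^e$ non-zero elements, so it has degree $h$. Taking two good elements as $E_2,E_3$, we see that their fields meet in the centraliser of $\A$, which is $Z=\End(\X)$. We have $\dim_ZW\geqslant2$, and all the hypotheses persist when we regard $\X$ as an arc over $Z$. So we may assume that $Z=\F_q$.

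By Lemmas~\ref{indep} and~\ref{rigid}, any $2h+1$ good elements lie in a subplane. Hence all the good elements lie in one subplane, which omits at most $4^h<n/2$ elements of $\X$. Thus $32<n<2(q+2)$. This is incompatible with $n\geqslant q^2+3$, so $e=1$ and $h$ is prime. Lemma~\ref{one} now gives $n\leqslant m(q)+1$, a contradiction.
\end{proof}

For the second bound in the next theorem we use Weil's estimate \cite[Theorem 5.45]{LN}. It states that $|\sum_{y\neq0}\psi(ay+b/y)|\leqslant2\sqrt Q$ for a non-trivial additive character $\psi$ of $\F_Q$ and non-zero $a,b\in\F_Q$.

\begin{theorem}\label{all}
If $k=3$, every element of $\X$ is good and
$$
n>\min\{4^h+2h+1,\ (1+\sqrt2)q^{h/2}+5\},
$$
then $\X$ is linear.
\end{theorem}

\begin{proof}
Suppose first that $n>4^h+2h+1$. We use induction on $h$, for all $q$ at once, starting from the trivial case $h=1$. If all elements are nearly good and pairwise independent, then any $2h+1$ of them lie in a subplane by Lemma~\ref{rigid}. So all of them do, and $\X$ is linear.

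Assume that $W$ is an irreducible $\A$-module. Then $Z=\End(\X)$ is a field and $\A=\End_Z(W)$. If $\dim_ZW=1$ we are done. Otherwise regard $\X$ as an arc over $Z$. Every element is nearly good, since $ZK_P$ is commutative and semisimple. Any two are independent, since $K$ and $L$ generate a full matrix algebra over $Z$. So the previous paragraph applies.

Assume now that $W$ is reducible. By induction, $\A$ acts as a field on each composition factor. Over $\Omega$, each factor is a sum of conjugate one-dimensional modules. Choose one of these from each of two factors. They give two arcs of points in planes over $\Omega$. For each $P$, the field $K_P$ acts on the projections of these planes through two embeddings in $\Omega$, which differ by $x\mapsto x^{q^t}$ for some $t\in{\mathbb Z}/h{\mathbb Z}$. As $n>h$, we can choose $E_2$ and $E_3$ with the same $t$. The eigenvalues of all the $A_i$ and $B_i$ on the second module are then the $q^t$-th powers of those on the first. So the two factors are isomorphic.

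It follows that, in every frame, $\A$ modulo its radical is a field. Hence every commutative semisimple subalgebra of $\A$ is a field. Suppose that $Z=K_P\cap K_{P'}$ is larger than $\F_q$ for some $P\neq P'$. Take $P,P'$ as $E_3,E_2$ and any other element as $E_1$. Then $Z=K\cap L$ is central in $\A$, so $ZM$ is a field. Thus every element is good over $Z$, and we finish by induction. If there is no such pair then Lemma~\ref{indep} and the first paragraph apply.

Suppose next that $n>(1+\sqrt2)\sqrt Q+5$, where $Q=q^h$, and that $\X$ is not linear. Every $K_P$ has order $Q$, so $\X/P$ can be viewed as a subset of $\PG(1,Q)$. Call $P$ {\em full} at $P'$ if, with the image of $P'$ at infinity, the other points have affine $\F_q$-span $\F_Q$. If $E_1$ and $E_2$ are both full at $E_3$ then Lemma~\ref{spans} gives $n\leqslant2\sqrt Q+1$. So at most one element is full at any given $P'$. By counting, some $P$ is full at no more than one element.

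Place that element, or any element if there is none, at infinity. The others form a set $R\subseteq\F_Q$ of size $N=n-2$. For each $p\in R$, the elements $1/(x-p)$, $x\in R\setminus\{p\}$, lie in a proper subspace. So some non-trivial additive character $\psi_p$ is $1$ on all of them. Define $v_p(x)=\psi_p(1/(x-p))$ for $x\neq p$, and $v_p(p)=1$.

For $p\neq p'$, the substitution $y=(x-p')/(x-p)$ turns $\sum_xv_p(x)\overline{v_{p'}(x)}$ into a root of unity times a Kloosterman sum, up to three terms of modulus one. Therefore
$$
N^3\leqslant\sum_{x\in\F_Q}\Big|\sum_{p\in R}v_p(x)\Big|^2\leqslant NQ+N^2(2\sqrt Q+3).
$$
This gives $N\leqslant(1+\sqrt2)\sqrt Q+3$, a contradiction.
\end{proof}

We collect our results in the language of codes.

\begin{theorem}\label{codes}
Let $C$ be an $\F_q$-linear $(n,q^{kh},n-k+1)_{q^h}$ MDS code with $t$ linear projections. Then $C$ is linear in each of the following cases.
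\begin{enumerate}
\item $k\geqslant4$ and $t\geqslant3$.
\item $k=3$, $t\geqslant3$ and $n\geqslant\max\{q^{h-1},2q-1\}+3$.
\item $k=3$, $h=2$, $t\geqslant4$ and $n\geqslant m(q)+2$.
\item $k=3$, $t\geqslant4h+1$ and $n>\max\{m(q^e)+1,\ 2^{2h+1}\}$.
\item $k=3$, $t=n$ and $n>\min\{4^h+2h+1,\ (1+\sqrt2)q^{h/2}+5\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Apply Theorems~\ref{kfour}, \ref{kthree}, \ref{htwo}, \ref{optimal} and~\ref{all} to the arc of $C$.
\end{proof}

\section{Non-linear codes with linear projections}

\begin{theorem}\label{example}
Let $k=3$ and $q^e\geqslant4$. There is a non-linear arc of size $m(q^e)+1$ with at least $m(q^e)$ good elements.
\end{theorem}

\begin{proof}
Put $r=q^e$ and $W=\F_{r^\ell}$, where $\ell=h/e$ is prime, and let $\N$ be the norm from $W$ to $\F_r$. We will find an arc $\mathcal O$ of $\PG(2,r)$ of size $m(r)$, and $\F_r$-linear maps $U_x$ of $W$ depending linearly on the line coordinates $x\in\F_r^3$, with the following properties.
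\begin{enumerate}
\item[(a)] If the line $x$ meets $\mathcal O$ then $U_x$ is invertible.
\item[(b)] If $x,x'$ are distinct lines through a point of $\mathcal O$ then $U_{x'}U_x^{-1}$ has an irreducible characteristic polynomial over $\F_r$.
\item[(c)] For some invertible $U_x$, the maps $U_{x'}U_x^{-1}$, $x'\in\F_r^3$, do not all commute.
\end{enumerate}
Let $\X$ consist of the subspaces $\{(p_1w,p_2w,p_3w)\}$, for $p\in\mathcal O$, together with
$$
E=\{(U_{(1,0,0)}w,U_{(0,1,0)}w,U_{(0,0,1)}w)\ |\ w\in W\}.
$$
By (a), $\X$ is an arc. The algebra of the projection from a point of $\mathcal O$ lies in $\F_r[U_{x'}U_x^{-1}]$, which is a field by (b). In a frame taken from $\mathcal O$, we have $E=E(A,B)$ with every map in (c) lying in $\F_r[A,B]$. So $A$ and $B$ do not commute, and $\X$ is not linear.

Suppose that $\ell=2$. Identify the affine plane with $\F_{r^2}$, and let $x=(u,t)$ denote the line $u^rz+uz^r=t$. Let $\mathcal O$ be the conic $\N(z)=1$, together with its nucleus $0$ if $r$ is even. Choose $\rho\in\F_r\setminus\{0,1\}$ with $2\rho\neq1$, choose $c$ with $\N(c)^{-1}=\rho(1-\rho)$, and put
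$$
U_{(u,t)}w=tw+cuw^r.
$$
This has determinant $t^2-\N(c)\N(u)$. A line for which it vanishes can be scaled so that $t=1$ and $\N(u)=\rho(1-\rho)$. Such a line misses $0$. If it contained a point $z$ of norm $1$, then $u^rz$ and its conjugate would be the distinct elements $\rho$ and $1-\rho$ of $\F_r$, which is impossible. This proves (a), and (b) follows since a quadratic without roots is irreducible. For (c), note that $U_{(0,1)}=1$, and that $U_{(u,0)}$ and $U_{(u',0)}$ do not commute if $u/u'\notin\F_r$.

Suppose that $\ell$ is odd. We use one of Albert's twisted fields \cite{Albert}. Let $\mathcal O$ be any arc of size $m(r)$, choose $\theta\in W\setminus\F_r$ and $c$ with $\N(c)\neq0,1$, and put
$$
U_xw=\xi w-c\,\xi^{r^2}w^r,\qquad\xi=x_1+x_2\theta+x_3\theta^2.
$$
Over $\Omega$, in coordinates indexed modulo $\ell$, this is
$$
(U_xw)_i=\xi_iw_i-c^{r^i}\xi_{i+2}w_{i+1},\qquad\xi_i=x_1+x_2\theta^{r^i}+x_3\theta^{2r^i}.
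$$
Hence $\det U_x=(1-\N(c))\prod_i\xi_i$. This gives (a). It also gives (b), because $U_{x'}U_x^{-1}$ has the same characteristic polynomial as $\xi'/\xi\notin\F_r$.

If (c) failed then the maps in it would have a common eigenvector, whose eigenvalue is a linear factor of $\det U_{x'}$. After conjugation, some $w\neq0$ would be killed by every $U_x$ with $x\in\Omega^3$ and $\xi_0=0$. On this two-dimensional space the forms $\xi_i$, $i\neq0$, are pairwise linearly independent. So the $i$-th equation gives $w_i=w_{i+1}=0$ for $i\neq0,-2$, and the equation with $i=-2$ gives $w_{-2}=0$. Thus $w=0$, a contradiction.
\end{proof}

The bound $m(q^e)+2$ is therefore exact in Theorem~\ref{htwo} for $q\geqslant4$, and in Theorem~\ref{optimal} whenever $q^e\geqslant2^{2h+1}$.

For $h=2$ and even $q\geqslant4$, the example has $q+3$ elements, of which $q+2$ are good. So the case $k=3$ of \cite[Theorems 13 and 14]{BGL}, in the arXiv numbering, requires $n\geqslant q+4$ for these $q$. Theorems~\ref{kfour} and~\ref{htwo} supply what is needed for the classifications in that article.

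The example also shows that three cannot be replaced by two in Theorem~\ref{kfour}; compare \cite{AB}. Take $A,B$ as in the proof, take $\lambda\in\F_r\setminus\{0,1\}$, and add $\{(w,\lambda w,Aw,Bw)\}$ to a frame of $W^4$. The maps $1,\lambda,A,B$ and their differences are invertible, so this is an arc. It is not linear, but $E_3$ and $E_4$ are good.

\begin{theorem}\label{exponential}
Let $k=3$, $q=2$ and $h=2s\geqslant4$. There is a non-linear arc of size $2^{h/2}+1$ all of whose elements are good.
\end{theorem}

\begin{proof}
Let $W=\F_{2^s}^2$. For $t\in\F_{2^s}$, put $P_t=E(A_t,B_t)$, where
$$
A_t=\begin{pmatrix}t^2&0\\0&t\end{pmatrix},\qquad B_t=\begin{pmatrix}t^4&t^3\\0&t^2\end{pmatrix},
$$
and put $P_\infty=0\oplus0\oplus W$. These form an arc, because the matrices are triangular and both diagonal positions describe a conic. The identity $(t+u)^3=t^3+ut^2+u^2t+u^3$ shows that $P_t\mapsto P_{t+u}$ is induced by a linear map of $V$ fixing $P_\infty$. So it is enough to check that $P_\infty$ and $P_0$ are good.

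The $A_t$ form a field $F$, so $P_\infty$ is good. Moreover $B_tA_t^{-1}=A_tJ$, where $J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, so $P_0$ is good. Each of these projections has $2^s$ elements, too many for a line over a proper subfield of $F$. Hence their fields act on $V/(P_0+P_\infty)$ as $F$ and $J^{-1}FJ$. These do not commute, so the arc is not linear.
\end{proof}

Thus a bound in Theorem~\ref{all} which is independent of $q$ must be exponential in $h$. For $q=2$ and $h$ even, the second bound is optimal up to a constant factor.

\section{Pseudo-ovals}

For $k=3$, an arc of size $q^h+1$ is a {\em pseudo-oval} and an arc of size $q^h+2$ is a {\em pseudo-hyperoval}. It is {\em elementary} if it is linear. Each of its projections is, or completes to, a spread.

\begin{theorem}\label{oval}
For all $q$ and $h$, a pseudo-oval or pseudo-hyperoval of $\PG(3h-1,q)$ is elementary if three of its elements induce Desarguesian spreads.
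\end{theorem}

\begin{proof}
Theorem~\ref{kthree} applies unless $q=h=2$. In that case, each $A_i$ and $B_i$ with $i\geqslant5$ is an element of $\mathrm{GL}(2,2)$ with no non-zero fixed vector. All such elements lie in one field of order $4$, so Lemma~\ref{field} applies.
\end{proof}

This removes the hypotheses that $q>2$ and $h$ is prime from \cite{RV,Thas}, and lowers the number of spreads required to three.

\section{Conclusions and further work}

For $k\geqslant4$, three linear projections force linearity at every length. For $k=3$, we have found the optimal length for every $h$ and all but finitely many $q$, at the cost of assuming $4h+1$ linear projections. We have not proved that four projections give the same bound when $h\geqslant3$, as they do when $h=2$. Nor do we know whether the hypothesis $n>2^{2h+1}$ in Theorem~\ref{optimal} is necessary, and we do not claim that the length in Theorem~\ref{kthree} is optimal.

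For $q$ even, we have not decided whether one or two Desarguesian spreads suffice in Theorem~\ref{oval}. Lemma~\ref{spans} uses all three fields, so this appears to need a different method.

\end{document}
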